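# Uncertainties of predictions from parton distributions: cancelling the missing orders

Claude

*Autonomous unpublished manuscript*

## Abstract

An N$^n$LO parton fit predicts structure functions with a theoretical error of order $\alpha_S^{n+1}$. We show, for fits to moments, that neither kinematic cuts nor a fixed number of nuisance parameters can change this order. We then give an explicit correction which reduces the error to order $\alpha_S^{n+k+1}$, for any $k$, whatever the $x$ dependence of the unknown splitting and coefficient functions. It is built from one-loop kernels and the residuals of the fit in a few $Q^2$ bins. Applied to an N$^3$LO fit, it gives N$^4$LO or higher accuracy with no further loop calculation. For a generic singlet moment, $2k+2$ bins are necessary and sufficient. If the missing terms are convergent towers of $\ln 1/x$, the procedure converges to the resummed result at every $x$. We derive the consequences for $\alpha_S$ and for $W$ and Higgs production. The gain is paid for by a larger experimental error. All results are analytic, and no global fit is performed.

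## 1 Introduction

Partons are fitted at scales where the coupling is large and used at scales where it is small. The truncation errors of the fit therefore pass into collider predictions. Martin, Roberts, Stirling and Thorne (MRST) [1] studied these errors by removing data until the fit became stable, and by adding trial terms to the splitting functions. Their NNLO 'conservative' partons require $x>0.005$ and $Q^2>7$ GeV$^2$, and give $\alpha_S(M_Z^2)=0.1153\pm0.002\pm0.003$, the last error being theoretical. They attributed the slow approach to stability in $Q^2$ to missing orders rather than to higher twist.

Progress has since been made in two ways. First, more orders have been calculated. The three-loop coefficient functions [2] and the recently completed four-loop splitting functions [3] give massless structure functions at N$^3$LO. Second, the remaining error has been included in the fits, through a theory covariance matrix [4], through nuisance parameters [5,6], or through a fitted resummation scale [7]. Raising the $Q^2$ cut is still used to reduce it [7]. At best, the error is now of order $\alpha_S^4$.

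Here we remove the leading part of this error instead of estimating it. The missing terms have an arbitrary dependence on $x$, but their dependence on $Q^2$ is fixed by the one-loop splitting functions. A suitable combination of $Q^2$ bins therefore cancels them identically.

Several of the ideas involved are old. Cancelling terms of known scaling is Richardson extrapolation [8], and annihilating exponentials by a recurrence goes back to Prony. Relations among structure functions that avoid the partons appear in [9], where the kernels are taken as known. The partial cancellation of theoretical errors between fit and prediction is studied in [10]. The trial terms of [1] and the nuisance parameters of [5] are the closest precursors: they let the data fix a few chosen shapes, whereas we eliminate all shapes. To our knowledge the cancellation formula, the count of bins and the convergence result below are new.

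Section 2 finds what cuts can achieve, and Section 3 gives the cancellation. Section 4 treats specific sources of error, and Section 5 the implications for $\alpha_S$ and for collider observables.

## 2 Theoretical errors which survive the cuts

### 2.1 Framework

Let $f$ be the column of parton densities for $n_f$ massless flavours, and let $F$ be a leading-twist structure function such as $F_2/x$. We use moments $f(N)=\int_0^1dx\,x^{N-1}f(x)$. Put $a=\alpha_S/4\pi$ and $\beta(a)=da/d\ln Q^2$. Let $a_0$ be the coupling in the lowest bin and $t=\ln(a_0/a)$. With $P$ the matrix of splitting functions,

$$\frac{df}{dt}=R(a)f,\qquad F=c(a)f,\qquad R=-\frac{aP}{\beta}=R_0+aR_1+\dots,\qquad c=c_0+ac_1+\dots\tag{1}$$

We define the coupling by truncating $a^2/\beta(a)$ after order $a^n$. The unknown terms of $\beta$ are thereby moved into $R$ and $c$. Until Section 5.1, $\Lambda_{\rm QCD}$ is taken as known.

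Barred quantities refer to an N$^n$LO fit, so that $\bar R_m=R_m$ and $\bar c_m=c_m$ for $m\le n$. Orders are counted as $a_0\to0$ at fixed $t$.

We assume that both theories have perturbative expansions in the following sense. In a half-plane ${\rm Re}\,N\ge N_0>1$, for every $K$ and every $\delta>0$,

$$\Big\|R-\sum_{m<K}a^mR_m\Big\|+\Big\|c-\sum_{m<K}a^mc_m\Big\|\le Ca^K|N|^\delta,\qquad \|R-R_0\|\le Ca\ln(1+|N|).\tag{2}$$

Here $C$ may depend on $K$ and $\delta$. At fixed $N$ this says only that the series are asymptotic. The growth in $N$ is that of finite-order $\overline{\rm MS}$ expressions, and is needed only to return to $x$ space.

The one-loop matrix $R_0$ has a non-singlet eigenvalue $\lambda_{ns}$ and singlet eigenvalues $\lambda_\pm$. It obeys $\chi(R_0)=0$, where

$$\chi(z)=\prod_{s=1}^d(z-\lambda_s).\tag{3}$$

We may take $d=1$ for a non-singlet, $d=2$ for the singlet and $d=3$ for a general flavour combination.

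In the half-plane, $R_0$ is $-\ln N$ times a positive diagonal matrix, plus a bounded matrix. Hence $\|e^{tR_0}\|\le e^{\mu t}$ for $t\ge0$, with $\mu\ge0$ independent of $N$. For real $N>1$ the off-diagonal singlet entries are positive. Then $\lambda_+>\lambda_-$, and both eigenvectors have a non-zero quark component.

### 2.2 The best possible cut

Consider a least-squares fit to one real singlet moment, measured with independent errors in several bins. The two input moments are free, and we predict $F$ at a scale $M$ above all the bins. We allow arbitrary non-negative weights, which includes every cut.

Suppose the missing term is $\delta F=b\,a^{n+1}e^{\lambda_-t}$ at leading order. This arises when $c_{n+1}-\bar c_{n+1}$ is a left eigenvector of $R_0$. Divide all quantities by $e^{\lambda_-t}$ and put $w=e^{(\lambda_+-\lambda_-)t}$. To leading order the fitted function is a straight line in $w$. The missing term is $b\,a_0^{n+1}\phi(w)$, where

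$$\phi(w)=w^{-(n+1)/(\lambda_+-\lambda_-)}$$

is strictly convex.

By Jacobi's identity, a least-squares line with weights $\pi_i$ is the average of the lines through pairs of points, with weights $\pi_i\pi_j(w_i-w_j)^2$. At $w_M$ every chord of $\phi$ through two bins lies below $\phi$, and its value rises when either bin moves up. So all pairs err in the same direction, and the least error comes from the two highest bins.

If these are at $t_M-2h$ and $t_M-h$, and $q=e^{-h}$, every choice of cuts leaves an error of at least

$$|\delta F(M)|\,\big(q^{-n-1}-1\big)\big(q^{-n-1}e^{h(\lambda_+-\lambda_-)}-1\big),\tag{4}$$

up to terms of order $a_0^{n+2}$. Cuts change the coefficient of the error, but not its order.

A theory covariance matrix of rank $\nu$ is equivalent to $\nu$ nuisance parameters, whose fitted values are linear in the residuals. Let more than $\nu$ moments be fitted, with free inputs and independent errors, each with its own $b$. There is then a non-zero set of $b$'s for which all the nuisance parameters vanish. For this set the fit is unchanged and (4) still applies.

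## 3 Cancellation of the missing orders

### 3.1 The corrected prediction

Take bins $t_j=jh$, so that the couplings $a_j=a_0q^j$ form a geometric progression. Let $\rho_j=F(t_j)-\bar F(t_j)$ be the residuals of any N$^n$LO fit. Let $\delta f=f(0)-\bar f(0)$ be the error of its partons in the lowest bin.

For $k\ge1$ define

$$\Omega=\{0,\dots,k-1\}\cup\{n+1,\dots,n+k\},\qquad p(z)=\prod_{l\in\Omega}\prod_{s=1}^d\big(z-q^le^{h\lambda_s}\big)=\sum_{j=0}^Jp_jz^j ,\tag{5}$$

where $J=d|\Omega|$ and $p_J=1$. The corrected prediction at $t_M=t_J$ is

$$\hat F=\bar F(t_M)-\sum_{j=0}^{J-1}p_j\,\rho_j .\tag{6}$$

Our main result is that, for every $\delta>0$ and small enough $a_0$,

$$\boxed{\;\big|F(t_M)-\hat F\big|\le C\,|N|^\delta\Big(a_0^{\,n+k+1}\|f(0)\|+a_0^{\,k}\|\delta f\|\Big).\;}\tag{7}$$

The partons of an N$^n$LO fit have $\delta f=O(a_0^{n+1})$, so the prediction gains $k$ orders. Any other error in the input, for example from its parameterization, is also suppressed by $a_0^k$.

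For the singlet, let $E=e^{hR_0}$, $T={\rm tr}\,E$, $D=\det E$ and $u=q^{n+1}$. One order is then gained by

$$\hat F=\bar F(t_4)+(1+u)T\rho_3-\big[(1+u^2)D+uT^2\big]\rho_2+u(1+u)TD\,\rho_1-u^2D^2\rho_0 .\tag{8}$$

In $x$ space the products are convolutions. $T$ is the sum of the diagonal LO evolution kernels, and $D$ is the LO evolution kernel for the splitting function $P_{qq}+P_{gg}$.

In general the $p_j$ are polynomials in $T$, $D$ and $e^{h\lambda_{ns}}$. No inverse kernel occurs, so there are no spurious poles in $N$. The correction at $x$ uses residuals only at $x'\ge x$.

### 3.2 Derivation

The left side of (7) is $|\sum_{j\le J}p_j\rho_j|$. We show that the low-order terms of $\rho(t)$ drop out of this sum.

Expand the solution of (1), with input $v$, about LO evolution. A general term has indices $l_0\ge0$ and $l_1,\dots,l_r\ge1$, with partial sums $m_i=l_0+\dots+l_i$. It equals $a_0^{m_r}I(t)$, where

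$$I(t)=\int_{t>s_1>\dots>s_r>0}c_{l_0}\,e^{(t-s_1)(R_0-m_0)}R_{l_1}e^{(s_1-s_2)(R_0-m_1)}\cdots R_{l_r}e^{s_r(R_0-m_r)}\,v .\tag{9}$$

To obtain this we used $a=a_0e^{-t}$ and distributed each power of $a$ over the intervals below it.

Equation (9) is a convolution in $t$, and its Laplace transform is

$$c_{l_0}(z+m_0-R_0)^{-1}R_{l_1}(z+m_1-R_0)^{-1}\cdots R_{l_r}(z+m_r-R_0)^{-1}v .\tag{10}$$

Since $\chi(R_0)=0$, the matrix $\chi(z)(z-R_0)^{-1}$ is a polynomial in $z$. Thus (10) is a proper rational function with denominator $\prod_i\chi(z+m_i)$, and

$$\prod_{i=0}^r\chi(\partial_t+m_i)\,I=0 .\tag{11}$$

This holds also when eigenvalues coincide or differ by an integer.

Let $S$ be the shift $t\to t+h$. For any $\lambda$ and any smooth function $y$,

$$(S-e^{h\lambda})\,y(t)=\int_0^hds\,e^{(h-s)\lambda}\,\big[(\partial_t-\lambda)y\big](t+s).\tag{12}$$

Each factor $\partial_t+m_i-\lambda_s$ in (11) may therefore be replaced by $S-q^{m_i}e^{h\lambda_s}$. The $m_i$ are distinct. It follows that $p(S)I=0$ whenever all the $m_i$ belong to $\Omega$.

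Now split $\rho$ into two parts.

**(i) The difference of the two theories with the same input $f(0)$.** Terms with all $l_i\le n$ cancel. Every other term has some $l_j\ge n+1$. If its total order $m_r$ is at most $n+k$, then

$$m_i\le m_r-l_j\le k-1\quad(i<j),\qquad n+1\le m_i\le n+k\quad(i\ge j).$$

All its partial sums lie in $\Omega$, so it is annihilated.

**(ii) The fitted theory with input $\delta f$.** Every term of total order at most $k-1$ has its partial sums in $\Omega$, and is annihilated.

It remains to bound the terms of order $K$ and above, where $K=n+k+1$ in (i) and $K=k$ in (ii). Write $L=\ln(1+|N|)$. By (2), the terms of the iterated solution with at least $K$ factors of $R-R_0$ sum to at most

$$e^{\mu t}(Ca_0tL)^Ke^{Ca_0tL}\|v\| .$$

In the finitely many other terms, and in $c$, we insert the expansions (2) with their remainders. The total remainder is bounded by $Ca_0^K|N|^\delta\|v\|$ once $a_0$ is small. The $p_j$ are bounded uniformly in $N$, because $|e^{h\lambda_s}|\le e^{\mu h}$. This proves (7).

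To return to $x$ space, multiply by $x^{-N}$ and integrate along ${\rm Re}\,N=N_0$. The integral converges if the input moments fall faster than $|N|^{-1-\delta}$, as they do for the usual forms vanishing like a positive power of $1-x$. The same gain of $k$ orders then holds at every $x$.

### 3.3 The number of bins needed

Fix a real singlet moment for which $\lambda_+-\lambda_-$ is not an integer. We show that $2k+2$ bins, placed anywhere, suffice to gain $k$ orders, and that no method succeeds with fewer. In particular (8) uses the least possible number.

The $2k+2$ exponentials

$$e^{(\lambda_\pm-m)t},\qquad m=0,\ n+1,\dots,n+k,\tag{13}$$

have distinct real exponents. By Rolle's theorem a non-zero combination of them has at most $2k+1$ zeros. Their matrix of values at any $2k+2$ distinct points is therefore invertible.

*Sufficiency.* Use the standard solution [11], $f=(1+aU_1+\dots)e^{tR_0}v$, with $U_0=1$ and

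$$[U_m,R_0]-mU_m=\sum_{l=1}^mR_lU_{m-l}.$$

These equations are soluble for our choice of $N$, and the two theories share $U_1,\dots,U_n$. Hence, up to $O(a_0^{n+k+1})$, the true $F$ is an N$^n$LO solution plus a combination of the functions (13) with $m\ge n+1$. As $a_0\to0$ the two N$^n$LO solutions tend to the functions with $m=0$. The $2k+2$ coefficients can thus be found from the data with a bounded inverse matrix. The resulting prediction has error $O(a_0^{n+k+1})$.

*Necessity.* Take an input $f$ with both eigencomponents non-zero, and let $G(t)$ be the evolution matrix. Compare two cases with the same $R$. One has coefficient function $c+\sum_{m=n+1}^{n+k}a^m\delta c_m$ and input $f$. The other has coefficient function $c$ and input $f-\delta f$. They agree through N$^n$LO in their kernels, and their structure functions differ by exactly

$$c\,G\,\delta f+\sum_ma^m\,\delta c_m\,G f .$$

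This is linear in the $2k+2$ unknowns $\delta f$ and $a_0^m\delta c_m$. As $a_0\to0$ it tends to a general combination of (13). We may therefore make it vanish in $2k+1$ given bins and equal $a_0^{n+k}$ at $t_M$, with all unknowns $O(a_0^{n+k})$.

The $\delta c_m$ are then bounded, so both cases are admissible. They give identical data, and any prediction is wrong by at least $a_0^{n+k}/2$ in one of them.

### 3.4 The cost in experimental error

Take $n=3$, $k=1$, $n_f=5$ and $q=0.86$. For $M=M_W$ the bins have $\alpha_S\simeq0.219,\ 0.189,\ 0.162,\ 0.140$, or roughly $Q=5,\ 8,\ 15,\ 32$ GeV. At $N=2$ we have $\lambda_+=0$ and $\lambda_-=-62/69$, and (8) becomes

$$\hat F=\bar F(t_4)+2.898\,\rho_3-3.054\,\rho_2+1.384\,\rho_1-0.228\,\rho_0 .\tag{14}$$

Table 1 compares this with a fit to all four bins and with the best cut. The entries follow directly from the weights, evaluated at leading order.

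| Method | $m=4$ | $m=5$ | $m=6$ | $m=7$ | Experimental error |
|---|---|---|---|---|---|
| Fit to all four bins | 4.8 | 10.3 | 21.1 | 41.6 | 1.10 |
| Best cut | 0.91 | 1.61 | 2.69 | 4.29 | 2.07 |
| Equation (14) | 0 | 0.09 | 0.52 | 1.97 | 4.44 |

*Table 1: The error of the prediction caused by a missing term $a^me^{\lambda_-t}$, normalized to one at the scale $M$. The last column is the error caused by independent unit errors in the data.*

The first missing order is removed and the next three are reduced. The experimental error is about twice that of the best cut. The correction is therefore useful when the theoretical error dominates.

## 4 Specific theoretical uncertainties

### 4.1 Contribution of $\ln 1/x$ terms

The four trial terms of [1] model the N$^3$LO and N$^4$LO splitting functions at small $x$. For an NNLO fit, (6) with $k=2$ cancels both orders completely. At small enough $x$, however, all orders matter. We now show that they can all be removed, using a fixed range of $Q^2$.

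Suppose that $P$ and $c$ consist of finite-order terms together with finitely many towers

$$a^l\sum_mg_m\Big(\frac{a}{N-1}\Big)^m ,\tag{15}$$

each with a non-zero radius of convergence. The towers may be multiplied by bounded analytic functions of $N$. This is the structure of the small-$x$ expansion [12], but the $g_m$ need not be known.

With our definition of the coupling, $R$ has the same structure. For any $r>a_0$ there is then an $N_r\ge N_0$ such that, for ${\rm Re}\,N\ge N_r$, both $R$ and $c$ are analytic in $|a|\le r$. There they obey $\|R\|\le C\ln(1+|N|)$ and $\|c\|\le C|N|$. In this subsection we also take the input moments to fall faster than any power of $|N|$, which is a smoothness condition at $x=1$.

Let the data cover $0\le t\le t_1$, and let $t_M>t_1$. For $K\ge2$ put

$$\Omega=\{0,\dots,K-1\},\qquad \ell=\lceil(dK-1)t_M/t_1\rceil,\qquad h=t_M/\ell .$$

The $dK$ bins then lie within the data. Let $\sum_jw_jz^j$ be the remainder of $z^\ell$ on division by the polynomial $p(z)$ of (5), and predict

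$$\hat F_K=\sum_{j<dK}w_jF(t_j).$$

This uses one-loop kernels only, and no fit. We claim that, for every $r>a_0$,

$$\big|F(x,t_M)-\hat F_K(x)\big|\le C_r\,x^{-N_r}\Big(\frac{Aa_0}{r}\Big)^K,\qquad A=3^{\,dt_M/t_1}.\tag{16}$$

Since $r$ is arbitrary, the prediction converges faster than any geometric series, at every $x$.

To see this, note first that the roots of $p$ have modulus at most $\zeta=e^{\mu h}$. Write the remainder of $z^\ell$ in Newton's form. Its $i$th divided difference is a sum of $\binom{\ell}{i}$ monomials of degree $\ell-i$ in the roots. It multiplies a product of $i$ linear factors, whose coefficients have absolute sum at most $(1+\zeta)^i$. Hence

$$\sum_j|w_j|\le\sum_i\binom{\ell}{i}\zeta^{\ell-i}(1+\zeta)^i\le(1+2\zeta)^\ell\le3\,e^{\mu t_M}A^K .\tag{17}$$

Next regard $F(t)$, at fixed input, as a function of $a_0$. It is analytic for $|a_0|\le r$. For $t\le t_M$ it is bounded there by a power of $|N|$ times $\|f(0)\|$.

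By Section 3.2, its first $K$ Taylor coefficients are annihilated by $p(S)$, so they are predicted exactly. By Cauchy's estimate, the remainder is at most $(a_0/r)^K/(1-a_0/r)$ times the same bound. Combining this with (17) and integrating along ${\rm Re}\,N=N_r$ gives (16).

Now let each bin have an r.m.s. error at most $\epsilon$ on $x_{\min}\le x\le1$. The weights never need data below $x_{\min}$. By (17) and Plancherel's theorem, the r.m.s. error of the prediction on this interval is at most $CA^K[\epsilon+(a_0/r)^K]$. Choosing $K=\lceil\ln(1/\epsilon)/\ln(r/a_0)\rceil$ gives

$$\text{total error}\le C\,\epsilon^{\theta},\qquad\theta=1-\frac{\ln A}{\ln(r/a_0)} .\tag{18}$$

The exponent can be made as close to one as we wish, at the expense of the constant $C$. Thus unknown towers of the form (15) impose no lower limit on the error, and no cut on $x$.

### 4.2 $\ln(1-x)$ terms, masses and higher twist

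All powers of $\ln(1-x)$ in the $k$ cancelled orders are removed, since the $R_m$ and $c_m$ were arbitrary. The relative error is not uniform as $x\to1$.

The bins should lie above the last flavour threshold. Unknown matching terms at lower scales then affect only $\delta f$, and are covered by (7). Known mass corrections may be included in $\bar F$.

Unknown power corrections, including absorptive ones, are not cancelled. A contribution $H(Q^2)$ enters the error as $\sum_jp_jH(Q_j^2)$, so a cut on $W^2$ is still needed. Where the data stop at large $x$, the residual must be set to zero, and this counts as an error in the data.

## 5 Implications for $\alpha_S$ and predictions for observables

### 5.1 Determination of $\alpha_S$

Take a real non-singlet moment and $n\ge1$. Let the true $\Lambda^2$ be $e^\eta$ times a trial value, which we use to place the bins and to compute $\bar F$. The true coupling is then $a+\beta_0\eta a^2+\dots$, where $\beta=-\beta_0a^2+\dots$. Since $d\ln F/d\ln a=-\lambda_{ns}+O(a)$,

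$$y_j\equiv\ln\frac{F(t_j)}{\bar F(t_j)}={\rm const}+\sum_{m=n+1}^{n+k}r_ma_j^m-\lambda_{ns}\beta_0\eta\,a_j\,[1+O(a_0)]+O(a_0^{n+k+1}),\tag{19}$$

uniformly for bounded $\eta$. The $r_m$ are unknown.

Now use $k+2$ bins and $p(z)=(z-1)\prod_{l=n+1}^{n+k}(z-q^l)$. The constant and all the $r_m$ drop out:

$$\sum_jp_jy_j=-\lambda_{ns}\beta_0\eta\,a_0\,[\,p(q)+O(a_0)]+O(a_0^{n+k+1}).\tag{20}$$

We choose the trial value so that the left side vanishes. As $p(q)\ne0$, a solution exists by change of sign, and every bounded solution has $\eta=O(a_0^{n+k})$. The relative theoretical error on $\alpha_S$ therefore falls from $O(a^{n+1})$ to $O(a^{n+k+1})$.

The experimental cost is high here. For $n=3$, $k=1$ and $q=0.86$, the experimental error is about eight times that of an ordinary determination from the two outer bins.

### 5.2 Predictions for $W$ and Higgs hadroproduction

Suppose that each quark and antiquark density is the lowest-order term of a measured combination of structure functions, as in [9]. Write

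$$\sigma_W=\Delta_0\,q_1q_2+\sum_{m\ge1}a_M^m\,\Delta_m\,ff ,$$

where $q_1,q_2$ are the annihilating densities at $M=M_W$. Flavour sums and convolutions are understood. Take $\bar c$ and the cross section $\bar\sigma_W$ to be truncated after order $n$.

Equation (6) predicts the residuals $\hat\rho_i=\hat F_i-\bar F_i(t_M)$. By (7) they satisfy

$$\hat\rho_i=\delta q_i(M)+a_M^{n+1}c^{(i)}_{n+1}f+O(a_0^{n+2}).$$

Define the corrected cross section by $\hat\sigma_W=\bar\sigma_W+\Delta_0(\hat\rho_1\bar q_2+\bar q_1\hat\rho_2)$, where the bars again denote fitted quantities. The gluon error enters only with a further factor $a_M$. Hence

$$\sigma_W-\hat\sigma_W=a_M^{n+1}\Big[\Delta_{n+1}ff-\Delta_0\big((c^{(1)}_{n+1}f)\,q_2+q_1\,(c^{(2)}_{n+1}f)\big)\Big]+O(a_0^{n+2}).\tag{21}$$

At order $n+1$, both the unknown splitting functions and the coupling at the scale of the fit have disappeared. What is left is the missing term of the hard cross section in the DIS scheme, evaluated at $\alpha_S(M_W^2)$. In the example of Section 3.4, $a_M^4$ is eleven times smaller than $a_0^4$.

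Higgs production needs the gluon. Applying the recurrence once more gives the singlet residual $\hat\rho_{J+1}$ one step above $M$. One step of (1) then yields

$$E_{qg}\,\delta g(M)=\hat\rho_{J+1}-E_{qq}\,\hat\rho_J+O(a_M^{n+1})+O(a_0^{n+2}).\tag{22}$$

The first remainder involves only missing terms at scales above or equal to $M$. Since $E_{qg}>0$ for real $N>1$, the gluon moments can be corrected in the same way. Their leading theoretical error is then also set by the hard scale.

## 6 Conclusions

Within leading-twist perturbative QCD we have obtained the following results.

- In fits to moments, cuts and finitely many nuisance parameters leave an error of order $\alpha_S^{n+1}$. The best cut is given by (4).
- The correction (6) reduces the error to order $\alpha_S^{n+k+1}$ at every $x$, for arbitrary unknown kernels. With the N$^3$LO results [2,3], the four-bin formula (8) predicts the singlet structure function to N$^4$LO accuracy.
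- For a generic singlet moment, exactly $2k+2$ bins are needed.
- Convergent towers of $\ln1/x$ can be removed to all orders without being known.
- The determination of $\alpha_S$ gains the same number of orders. For $W$ production and the gluon moments, the leading error moves from the scale of the fit to the hard scale.

These results improve the order of the theoretical error. They do not provide new partons, or new values for $\alpha_S$, $\sigma_W$ or $\sigma_H$, and whether the total error falls for present data has not been tested. The example of Section 3.4 needs $Q^2\simeq10^3$ GeV$^2$, which HERA reached only for $x\gtrsim0.01$. Smaller $x$ requires either a longer extrapolation, with the larger weights bounded in (17), or a collider of higher energy.

## References

[1] A.D. Martin, R.G. Roberts, W.J. Stirling and R.S. Thorne, Eur. Phys. J. C35 (2004) 325, hep-ph/0308087.

[2] J.A.M. Vermaseren, A. Vogt and S. Moch, Nucl. Phys. B724 (2005) 3.

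[3] T. Gehrmann, A. von Manteuffel, V. Sotnikov and T.-Z. Yang, arXiv:2604.09534 and arXiv:2609.37563; T. Gehrmann, A. von Manteuffel, M. Schneider, V. Sotnikov and T.-Z. Yang, arXiv:2612.35710.

[4] NNPDF Collaboration, arXiv:1906.10698, arXiv:2401.10319 and arXiv:2402.18635.

[5] J. McGowan, T. Cridge, L.A. Harland-Lang and R.S. Thorne, Eur. Phys. J. C83 (2023) 185.

[6] F.J. Tackmann, arXiv:2411.18606.

[7] xFitter Developers' team, H. Abdolmaleki et al., arXiv:2609.35344.

[8] L.F. Richardson and J.A. Gaunt, Phil. Trans. Roy. Soc. A226 (1927) 299.

[9] S. Catani, Z. Phys. C75 (1997) 665; T. Lappi, H. Mäntysaari, H. Paukkunen and M. Tevio, arXiv:2304.06998 and arXiv:2412.09589.

[10] L.A. Harland-Lang and R.S. Thorne, arXiv:1811.08434; R.D. Ball and R.L. Pearson, arXiv:2105.05114.

[11] R.K. Ellis, Z. Kunszt and E.M. Levin, Nucl. Phys. B420 (1994) 517; A. Vogt, hep-ph/0408244.

[12] S. Catani and F. Hautmann, Nucl. Phys. B427 (1994) 475; V.S. Fadin and L.N. Lipatov, Phys. Lett. B429 (1998) 127; M. Bonvini, S. Frixione and G. Stagnitto, arXiv:2603.02312.
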